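\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\fg}{{\mathfrak g}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Positivity of multiplicities for $G$-actions on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a torus acting on a graph, $\Gamma$, and let $f$ be a symplectic
class in the equivariant $K$-ring of $\Gamma$. Guillemin and Zara attached to
$f$ a virtual representation, $Q(f)$, whose multiplicities are alternating sums
of partition functions. We show that if $\Gamma$ has Thom classes then, for
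large $k$, $Q(f^k)$ is a genuine representation, and we determine its weights
exactly. No manifold or variety is assumed to lie behind $\Gamma$. Thus the
positivity which Serre's vanishing theorem gives for characters is a theorem
about graphs. The positivity given by Kodaira's theorem is not.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a torus with weight lattice $\ZZ_G^*$, and let $\Gamma$ be a finite
connected $d$-valent graph with vertex set $V$. We denote by $i(e)$ the initial
vertex of an oriented edge, $e$, and by $\bar e$ the reversed edge. A \emph{GKM
action} of $G$ on $\Gamma$, in the sense of \cite{GZ}, labels the oriented edges
by weights, $\alpha_e$, in such a way that
\begin{enumerate}
\item[(a)] $\alpha_{\bar e}=-\alpha_e$;
\item[(b)] the labels of the edges leaving a vertex are pairwise linearly
independent;
\item[(c)] for each $e$, the labels at the two ends of $e$ agree, as multisets,
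modulo $\ZZ\alpha_e$.
\end{enumerate}
Write $z^\alpha$ for the character with weight $\alpha$. The ring $K_G(\Gamma)$
consists of the maps $g:V\to R(G)$ whose values at the ends of each edge, $e$,
agree modulo $1-z^{\alpha_e}$. By \cite[Theorem 1.1]{GZ} the sum
\begin{equation}\label{eq:AB}
\chi(g)=\sum_{p\in V}g_p\prod_{i(e)=p}(1-z^{\alpha_e})^{-1}
\end{equation}
lies in $R(G)$, so it is the character of a virtual representation, $Q(g)$.
A class $f$ is \emph{symplectic} if $f_p=z^{\phi_p}$ and $\phi_q-\phi_p$ is a
positive multiple of $\alpha_e$ whenever $e$ goes from $p$ to $q$. Let $\Delta$
be the convex hull of the $\phi_p$'s.

It is shown in \cite{GZ} that the weights of $Q(f)$ lie in $\Delta$ and that
their multiplicities are given by an alternating sum of Kostant type. These
results say nothing about the sign of the sum, or about which points of $\Delta$
really occur. We will answer both questions for high powers of $f$, under the
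standard hypothesis of Morse theory on graphs.

To state it, let $S$ be the symmetric algebra of $\fg^*$, and let $H=H(\Gamma)$
be the ring of maps $h:V\to S$ whose values at the ends of each $e$ agree modulo
$\alpha_e$. We grade $H$ by polynomial degree. Call $\xi\in\fg$ \emph{generic}
if no $\alpha_e(\xi)$ is zero. The \emph{index}, $\sigma_p$, of $p$ is then the
number of edges leaving $p$ with $\alpha_e(\xi)<0$.

\begin{definition}
$\Gamma$ \emph{has Thom classes} if
\begin{equation}\label{eq:morse}
\sum_j(\dim H^j)\,u^j=(1-u)^{-\dim\fg}\sum_{p\in V}u^{\sigma_p}.
\end{equation}
\end{definition}

This condition does not depend on $\xi$, and Lemma \ref{lem:thom} explains its
name. It holds for the graphs of Hamiltonian GKM manifolds, but it is only a
statement about the ranks of certain linear systems.

Call $p$ \emph{extremal} if $\phi_p$ is a vertex of $\Delta$, and let $\Sigma_p$
be the additive monoid generated by the labels of the edges leaving $p$. Call
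$g\in K_G(\Gamma)$ \emph{effective} if each $g_p$ is a genuine representation,
and let $\supp g_p$ be its set of weights. Our main result is

\begin{theorem}\label{th:main}
Suppose $\Gamma$ has Thom classes, $f$ is symplectic and $g$ is effective. Then
for all sufficiently large $k$, $Q(f^kg)$ is a genuine representation, and its
set of weights is exactly
\begin{equation}\label{eq:E}
E_k=\bigcap_{p\ \mathrm{extremal}}(k\phi_p+\supp g_p+\Sigma_p).
\end{equation}
\end{theorem}

For $g=1$ this is a converse to the convexity theorem of \cite{GZ}. Let
$\Lambda$ be the lattice generated by the labels. If each extremal $\Sigma_p$
contains all the points of $\Lambda$ in its convex hull, the weights of $Q(f^k)$
are all the points of $k\Delta$ in the coset $k\phi_p+\Lambda$, just as for an
irreducible representation of a compact Lie group. In general there are gaps near
the boundary of $k\Delta$, and \eqref{eq:E} locates all of them.

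We will deduce Theorem \ref{th:main} from an asymptotic formula which is valid
up to the boundary. Let $F$ be a face of $\Delta$, possibly $\Delta$ itself. We
will see that the vertices lying over $F$ span a connected regular subgraph,
$\Gamma_F$. Let $\Lambda_F$ be the lattice generated by its labels and $c_F$ its
valence minus $\dim F$. Let $\rho_F$ be its Duistermaat--Heckman density
(Section \ref{sec:prel}), normalized so that $\Lambda_F$ has covolume one. Fix a
vertex, $p$, of $\Gamma_F$, and let $N_F(k,\mu)$ be the number of ways of writing
\begin{equation}\label{eq:N}
\mu\equiv k\phi_p+\beta+\sum n_e\alpha_e \pmod{\Lambda_F}.
\end{equation}
Here $\beta$ is a weight of $g_p$, counted with multiplicity, $e$ runs over the
edges leaving $p$ which are not in $\Gamma_F$, and $n_e\in\NN$. This number is
finite and does not depend on $p$.

\begin{theorem}\label{th:asym}
Under the same hypotheses, let $k\to\infty$ and $\mu/k\to x$, with $x$ in the
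relative interior of $F$. Then the multiplicity of $\mu$ in $Q(f^kg)$ is
\[
k^{c_F}\,N_F(k,\mu)\,\bigl(\rho_F(x)+o(1)\bigr).
\]
\end{theorem}

The density $\rho_F$ is itself an alternating sum. On a symplectic manifold it is
positive because it is the volume of a reduced space. For a graph there is no
such space, and most of this paper is occupied with the proof of

\begin{theorem}\label{th:DH}
If $\Gamma$ has Thom classes, each $\rho_F$ is positive and log-concave on the
relative interior of $F$.
\end{theorem}

Finally we will show that ``sufficiently large'' cannot be dropped from Theorem
\ref{th:main}, even after twisting by the \emph{canonical class},
$\kappa_p=\prod_{i(e)=p}z^{\alpha_e}$. (On a K\"ahler manifold $Q(f\kappa)$ is
always genuine, by Kodaira's theorem.)

\begin{theorem}\label{th:ex}
Among graphs with Thom classes and a symplectic class, $f$, there are
\begin{enumerate}
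\item for each $k\ge1$, a $3$-valent graph for which $Q(f^k)$ is not genuine;
\item a $5$-valent graph for which $Q(f\kappa)$ is not genuine;
\item for each $k\ge3$, a graph for which $Q(f^k\kappa)$ is not genuine.
\end{enumerate}
\end{theorem}

These graphs are modeled on varieties studied by Totaro \cite{To} in positive
characteristic. In the last section we compare our results with what is known
for manifolds.

\section{Some preliminaries}\label{sec:prel}

We will need real labels. A \emph{moment graph} in a real vector space, $W$, is a
finite connected $d$-valent graph with labels $\alpha_e\in W$ and points
$\phi_p\in W$. The labels satisfy (a)--(c) with $\RR\alpha_e$ in place of
$\ZZ\alpha_e$, and $\phi_q-\phi_p\in\RR_{>0}\,\alpha_e$ for $e$ from $p$ to $q$.
We define $S$, $H$, $\Delta$ and \eqref{eq:morse} as before, with $W$ in place of
$\fg^*$. By (c), the labels at every vertex span the same subspace, and it is
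parallel to $\Delta$. Replacing $W$ by this subspace does not affect
\eqref{eq:morse}, and we will do so whenever we speak of densities or interiors.

For generic $\xi\in W^*$, let $\pi_p^\xi$ be the product of the labels at $p$
which are negative on $\xi$. A total order on $V$ is \emph{admissible} if every
edge with $\alpha_e(\xi)>0$ goes upward. A \emph{Thom class} of $p$ is a
homogeneous element of $H$ which equals $\pi^\xi_p$ at $p$ and vanishes at all
earlier vertices.

\begin{lemma}[cf.\ \cite{GZ1,GZ2}]\label{lem:thom}
If \eqref{eq:morse} holds, then for every generic $\xi$ and every admissible
order all vertices have Thom classes. Conversely, if they do for one $\xi$ and
one order, then \eqref{eq:morse} holds.
\end{lemma}

\begin{proof}
When $\xi$ crosses a wall, $\alpha_e(\xi)=0$, the ends of each edge parallel to
$\alpha_e$ exchange indices, by (c). So the right hand side of \eqref{eq:morse}
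is independent of $\xi$. Filter $H$ by the first vertex at which a class is
non-zero. The graded piece at $p$ embeds in $\pi_p^\xi S$. Hence the left hand
side of \eqref{eq:morse} is coefficientwise at most the right hand side, with
equality exactly when all these embeddings are onto.
\end{proof}

From now on all moment graphs have Thom classes. By the lemma this property is
inherited by the image of $\Gamma$ under a linear map which preserves (b). Since
$\dim H^0=1$, for each generic $\xi$ there is just one vertex of index zero,
namely the one at which $\xi(\phi_p)$ is least.

\begin{lemma}\label{lem:face}
Let $\xi_0\in W^*$ and let $F$ be the face of $\Delta$ on which $\xi_0$ is least.
If all labels at $p$ are non-negative on $\xi_0$, then $\phi_p\in F$. The
vertices over $F$ and the edges between them form a moment graph, $\Gamma_F$,
with Thom classes. Over a vertex of $\Delta$ there is only one $p$, and its
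labels generate the tangent cone of $\Delta$.
\end{lemma}

\begin{proof}
Consider the subgraph of edges with $\alpha_e(\xi_0)=0$. By (c) the multiset of
values of $\xi_0$ on the labels at a vertex is constant on each component. Let
$\xi=\xi_0+\epsilon\eta$ with $\eta$ generic and $\epsilon>0$ small. A component
on which these values are non-negative contains a vertex of index zero for
$\xi$. So there is just one such component, and it is $\Gamma_F$. The Thom
classes for $\xi$ of its vertices restrict to Thom classes on $\Gamma_F$. The
last statement follows from the first two.
\end{proof}

Fix a generic $\xi$, and polarize the labels at $p$ by reversing those which are
negative on $\xi$. They define a linear map $\RR_{\ge0}^d\to W$. Let $T_p(y)$ be
the volume of the fiber over $y$, a polytope of dimension at most $c=d-\dim W$,
normalized so that $T_p(y)\,dy$ is the push-forward of Lebesgue measure. The
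\emph{Duistermaat--Heckman density} of $\Gamma$ is
\begin{equation}\label{eq:rho}
\rho(x)=\sum_p(-1)^{\sigma_p}T_p(x-\phi_p).
\end{equation}
As in \cite{GLS}, the measure $\rho\,dx$ does not depend on $\xi$: when $\xi$
crosses a wall, the changes at the two ends of an edge cancel, by (c). Therefore
it is supported on $\Delta$, it commutes with linear maps which preserve (b), and
\begin{equation}\label{eq:laplace}
\int e^{-\xi(x)}\rho(x)\,dx=\sum_pe^{-\xi(\phi_p)}\prod_{i(e)=p}\alpha_e(\xi)^{-1}.
\end{equation}

\begin{lemma}\label{lem:cont}
Each summand of \eqref{eq:rho} is continuous on the interior of $\Delta$, and
$\rho$ is positive at interior points close to a vertex of $\Delta$.
\end{lemma}

\begin{proof}
$T_p$ is supported on a cone, and is continuous inside it by the Brunn--Minkowski
inequality. It is upper semicontinuous, and it vanishes on a facet of the cone
unless that facet contains all but one of the $d$ polarized labels. In that case
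the hyperplane through $\phi_p$ parallel to the facet supports $\Delta$, by Lemma
\ref{lem:face}. This proves the first statement. For the second, choose $\xi$ to
be least at the given vertex. Near it \eqref{eq:rho} has a single term.
\end{proof}

\section{Reduction in the plane}\label{sec:plane}

In this section and the next $\dim W=2$ and $m=d-2\ge1$. We draw each edge as a
segment; segments may cross or overlap, and several vertices may occupy the same
point. A point on no segment is \emph{regular}.

Fix an area form on $W$. A \emph{normal} to $e$ is one of the two covectors
$n=\pm\det(\alpha_e,\cdot)$. For $h\in H$ let $h(n)$ be the value at $n$ of the
polynomial $h_p$, where $p$ is an end of $e$. Let $w(n)$ be the product of the
values at $n$ of the other $m+1$ labels at $p$, and $a(n)$ the number of these
which are negative. None of this depends on the end chosen, and
$a(n)+a(-n)=m+1$.

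For regular $\mu$ and $h\in H^m$, take a generic path from infinity to $\mu$ and
put
\begin{equation}\label{eq:int}
\int_\mu h=\sum\frac{h(n)}{w(n)},
\end{equation}
with one term for each crossing of an edge, $n$ being the normal which increases
along the path. Opposite crossings of an edge cancel, and the terms coming from a
small loop around a vertex add up to zero by Lagrange interpolation. So
\eqref{eq:int} is independent of the path. It is locally constant in $\mu$ and
zero outside $\Delta$. Let $\omega_\mu\in H^1$ be the class
$p\mapsto\mu-\phi_p$. Across the ray spanned by a polarized label,
$(-1)^{\sigma_p}T_p(y)$ jumps by $\pm\, n(y)^m/m!\,w(n)$, with the plus sign at
the lower end of the edge and the minus sign at the upper end (cf.\ \cite{GLS}).
The two jumps cancel beyond the edge, so
\begin{equation}\label{eq:vol}
\rho(\mu)=\frac1{m!}\int_\mu\omega_\mu^m.
\end{equation}

For $r=m-2j\ge0$ define a symmetric form on $H^j$ by
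\[
Q^j_\mu(x,y)=\int_\mu\omega_\mu^r\,xy.
\]
On an edge $\omega_\mu(n)=0$. Hence for $r\ge1$ this form extends continuously to
all $\mu\in W$. For $r=0$ we use it only at regular points.

The \emph{strata} through a point, $\mu$, are the vertices situated at $\mu$ and
the edges containing $\mu$ in their interior. Let $U(\mu)$ be the ideal of
classes which vanish on all of them, where $h$ vanishes on an edge if $h(n)=0$.
Note that $\omega_\mu\in U(\mu)$. For $v\in U(\mu)$ the integral of $xv$ is the
same at all regular points near $\mu$, and we let $K(\mu)$ be the graded ideal
\[
K^j(\mu)=\Bigl\{x\in H^j\ ;\ \int xv=0\text{ for all }v\in U^{m-j}(\mu)\Bigr\}.
\]
If $\mu'$ is close to $\mu$, then $K(\mu')\subset K(\mu)$. For regular $\mu$,
$H/K(\mu)$ is a Poincar\'e duality algebra, possibly zero, which plays the role
of the cohomology of the reduced space at $\mu$. For any $\mu$, $K^j(\mu)$ lies
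in the radical of $Q^j_\mu$.

\begin{definition}
The point $\mu$ is \emph{non-degenerate} if $K^j(\mu)$ is the whole radical of
$Q^j_\mu$ for all $j<m/2$. A non-degenerate point is \emph{Hodge} if, whenever
$Q_\mu^j$ is defined, $(-1)^jQ^j_\mu$ is positive definite on the
\emph{primitive} part of $H^j/K^j(\mu)$, \emph{i.e.} on the orthogonal complement
of $\omega_\mu H^{j-1}$.
\end{definition}

Multiplication by $\omega_\mu$ is an isometry from $Q^{j-1}_\mu$ to $Q^j_\mu$. So
the Hodge condition says that $(-1)^jQ^j_\mu$ and $(-1)^jQ^{j-1}_\mu$ have the
same number of negative squares. In Section \ref{sec:HR} we will prove

\begin{theorem}\label{th:HR}
Every point is non-degenerate, and every regular point is Hodge.
\end{theorem}

We first describe how $K$ changes near a point, $\mu_0$. Lemma \ref{lem:thom}
provides two kinds of \emph{local classes}.

If $p$ is situated at $\mu_0$ and $\xi$ is generic, there is a class $\tau_p^\xi$
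which equals $\pi_p^\xi$ at $p$ and vanishes at all other vertices in the
half-plane $\xi\le\xi(\mu_0)$.

If $e$ passes through $\mu_0$ and $n$ is a normal to $e$, there is a class
$\tau_e^n$ of degree $a(n)$, with $\tau_e^n(n)\ne0$, which vanishes at all
vertices in the half-plane $n\le n(\mu_0)$ other than the ends of $e$. To see
this, perturb $n$ to a generic covector and put the ends of $e$ last among the
vertices on the line of $e$. This is admissible by (b).

A local class vanishes on the other strata through $\mu_0$, and on every edge
which meets its open negative half-plane. Let $\mu$ be a regular point near
$\mu_0$, and compute \eqref{eq:int} along a path which approaches $\mu_0$ inside
that half-plane. We get
\begin{equation}\label{eq:edge}
\int_\mu\tau_e^n\,y=
\begin{cases}\tau_e^n(n)\,y(n)/w(n)&\text{if }n(\mu-\mu_0)>0,\\
0&\text{otherwise,}\end{cases}
\end{equation}
and
\begin{equation}\label{eq:vertex}
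\int_\mu\tau_p^\xi\,y=\sum\pi_p^\xi(n)\,y_p(n)/w(n).
\end{equation}
The last sum is over the edges leaving $p$ which are crossed by a small arc
around $\mu_0$ from the negative half-plane to $\mu$. In particular a local class
lies in $K(\mu_0)$, and it lies in $K(\mu)$ if $\mu$ is in its negative
half-plane.

\begin{lemma}\label{lem:span}
Let $R$ be the $S$-module spanned by the local classes at $\mu_0$. Then
$K^j(\mu_0)=R^j+K^j(\mu)$ for all $\mu$ near $\mu_0$ and all $j\le m$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is regular and that $\nu=\mu-\mu_0$ is parallel to no
label. By duality it suffices to show that a class $y\in H^{m-j}$ which pairs to
zero with $R^j$ lies in $U(\mu_0)+K(\mu)$. We will make $y$ vanish on one stratum
at a time, by subtracting multiples of local classes which lie in $K(\mu)$.

For an edge, choose $n$ with $n(\nu)>0$. If $a(-n)\le m-j$, subtract a multiple
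of $\tau_e^{-n}$. If not, then $a(n)\le j$, and \eqref{eq:edge} shows that $y(n)$
is already zero.

For a vertex, $p$, let $\beta_1,\dots,\beta_l$ be the labels on one side of
$\RR\nu$, in order of increasing angle from $\nu$. Suppose $y_p$ is divisible by
$\beta_1\cdots\beta_{i-1}$. Let $\pi^+$ be the product of the labels strictly on
the same side of $\RR\beta_i$ as $\nu$, and $\pi^-$ the product of those strictly
on the other side. Both have the form $\pi_p^\xi$, with $\xi(\nu)<0$ for $\pi^+$,
and their degrees add up to $m+1$. Moreover $\beta_1\cdots\beta_{i-1}$ divides
$\pi^+$. If $\deg\pi^+\le m-j$, we subtract a multiple of the corresponding local
class to make $y_p$ divisible by $\beta_i$ as well. If not, then
$\deg\pi^-\le j$, and we pair $y$ with multiples of the local class belonging to
$\pi^-$. Only the edge $\beta_i$ contributes to \eqref{eq:vertex}, so $\beta_i$
already divides $y_p$. In the end $y_p$ is divisible by $\beta_1\cdots\beta_l$.
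This is $\pi_p^\xi$ for some $\xi$ with $\xi(\nu)<0$, so one more subtraction
gives $y_p=0$.
\end{proof}

Call $\mu_0$ \emph{simple} if it is not a vertex and all edges through it are
parallel. All but finitely many points are simple. Fix a simple $\mu_0$ and
$j\le m/2$. An edge through $\mu_0$ is \emph{short} if it has a normal with
$a(n)\le j$. This normal is then unique, and we choose an $S$-multiple,
$\theta_e$, of $\tau_e^n$ of degree $j$ with $\theta_e(n)\ne0$. Let $H'$ be the
space of classes in $H^j$ which vanish on the short edges. By \eqref{eq:edge},
\begin{equation}\label{eq:split}
H^j=H'\oplus\bigoplus_{e\text{ short}}\RR\theta_e
\end{equation}
is an orthogonal decomposition for all the forms $Q^j_\mu$ with $\mu$ near
$\mu_0$. Where $n(\mu-\mu_0)>0$, $Q_\mu^j(\theta_e,\theta_e)$ has sign
$(-1)^{a(n)}$. On the other side of $e$, $\theta_e$ lies in $K(\mu)$.

\begin{lemma}\label{lem:simple}
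The space $H'\cap K^j(\mu)$ is the same for all $\mu$ near $\mu_0$. If $\mu_0$ is
non-degenerate, so are all nearby points. If in addition one nearby regular point
is Hodge, then $\mu_0$ and all nearby points are Hodge.
\end{lemma}

\begin{proof}
Let $x\in H'\cap K(\mu_0)$ and $y\in H^{m-j}$, and let $\mu$ be regular. We can
make $y$ vanish on a short edge by subtracting a multiple of $\theta_e$. If $e$
is not short, both its local classes have degree at most $m-j$, and we subtract a
multiple of the one in $K(\mu)$. These operations do not change $\int_\mu xy$, so
this integral is zero. This proves the first statement.

If $\mu_0$ is non-degenerate and $j<m/2$, it follows that the form on $H'$ has
constant rank and signature near $\mu_0$. If $j=m/2$ every edge is short, and the
form on $H'$ is the same on both sides. Finally, an edge with $a(n)<j$ adds
squares of the same sign to $Q^j$ and $Q^{j-1}$, and an edge with $a(n)=j$ adds a
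positive square to $(-1)^jQ^j$. Neither affects the Hodge condition.
\end{proof}

\section{The Hodge--Riemann relations}\label{sec:HR}

We will show that the set of degenerate points is closed, and then that it can
have no lowest point. Fix $\mu_0$, a vector $\nu\ne0$ and $j<m/2$, and let
$\mu_\delta=\mu_0+\delta\nu$ with $\delta>0$ small. Since
$\omega_{\mu_\delta}=\omega_{\mu_0}+\delta\nu$ and $\omega_{\mu_0}\in U(\mu_0)$,
\begin{equation}\label{eq:L}
Q^j_{\mu_\delta}(x,y)=\delta^rL_\nu(x,y)\qquad
\text{for }x\in K^j(\mu_0),\ y\in H^j,
\end{equation}
where $L_\nu$ is independent of $\delta$ and continuous in $\nu$. Choose
complements
\[
H^j=X\oplus K^j(\mu_0),\qquad K^j(\mu_0)=Y\oplus K^j(\mu_\delta).
\]
If we rescale $Y$ by $\delta^{-r/2}$, then by \eqref{eq:L}
\begin{equation}\label{eq:block}
Q^j_{\mu_\delta}|_{X\oplus Y}\longrightarrow Q^j_{\mu_0}|_X\oplus L_\nu|_Y
\qquad\text{as }\delta\to0.
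\end{equation}

\begin{lemma}\label{lem:local}
$L_\nu$ is non-degenerate on $Y$.
\end{lemma}

\begin{proof}
The statement is local, so we will prove it for a model graph and then transfer
it.

\emph{Step 1: the model.} Let $\beta_1,\dots,\beta_d$ be pairwise independent and
let $l_1,\dots,l_d$ be generic positive numbers. Take the graph of the box
$\prod[0,l_i]$, mapped to $W$ by $(x_i)\mapsto\sum x_i\beta_i$, and let
$\mu_0=0$. The only stratum through $\mu_0$ is the corner $x=0$. Let $D_i$ be the
class which equals $\beta_i$ on the facet $x_i=0$ and zero on the opposite facet,
and let $D_i'=D_i-\beta_i$. These classes generate $H$, their products are Thom
classes, and
\[
\omega_\mu=\sum x_iD_i+(l_i-x_i)D_i'\qquad\text{whenever }\mu=\sum x_i\beta_i.
\]
For regular $\mu$ the fiber of the box over $\mu$ is empty or a simple polytope.
By \eqref{eq:vol}, $\int_\mu\omega_\mu^m/m!$ is its volume, as a function of the
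positions of its facets. So $H/K(\mu)$ is the volume algebra of this polytope:
the ring of constant coefficient differential operators modulo those which kill
the volume polynomial. By the theorem of McMullen \cite{McM} (see \cite{Ti} for
this formulation), this algebra satisfies the hard Lefschetz theorem and the
Hodge--Riemann relations with respect to $\omega_\mu$. That is, regular points of
a box are Hodge.

Now let $\mu$ be $0$ or a small positive multiple of some $\beta_i$, and write
$\omega_\mu=\sum c_DD$ as above, using $x=0$ or a point on the $i$-th axis. The
facet classes, $D$, with $c_D>0$ generate $U(\mu)$. Each of these facets is a box
for which $\mu$ is regular, and $\int D(\cdot)$ is its functional \eqref{eq:int}.
Let $x$ be in the radical of $Q^j_\mu$. Then $x$ restricts to a primitive class
on each such facet, and
\[
0=Q^j_\mu(x,x)=\sum c_D\int D\,\omega_\mu^{r-1}x^2.
\]
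All terms have the same sign, so they vanish, and $x$ restricts to zero in the
volume algebra of each facet. Hence $x\in K(\mu)$. Thus all points near $0$ are
non-degenerate, and by Lemma \ref{lem:simple} the points $\mu_\delta$ are Hodge.

\emph{Step 2: the lemma for the model.} We use induction on $j$. Let
$x\in K^j(\mu_0)$ satisfy $L_\nu(x,K^j(\mu_0))=0$, and write $Q$ and $\omega$ for
the forms and the class at $\mu_\delta$. For $y\in H^j$ let $\lambda_y$ be the
functional $Q^j(y,\omega\,\cdot)$ on $H^{j-1}$, and let $y^\flat$ be the
primitive part of $y$. Then
\[
Q^j(y^\flat,y'^\flat)=Q^j(y,y')-(Q^{j-1})^{-1}(\lambda_y,\lambda_{y'}).
\]
In the rescaled coordinates of \eqref{eq:block} for degree $j-1$, the form
$(Q^{j-1})^{-1}$ is bounded, by induction. The functional $\lambda_y$ is bounded
on $X$ and is $O(\delta^{r+1})$ on $Y$, so it stays bounded after rescaling by
$\delta^{-(r+2)/2}$. The functional $\lambda_x$ is $O(\delta^{r+1})$ on $X$ and
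zero on $Y$. Therefore
\begin{gather*}
Q^j(x^\flat,x^\flat)=O(\delta^{2r+2}),\qquad Q^j(y^\flat,y^\flat)=O(1),\\
Q^j(x^\flat,y^\flat)=\delta^rL_\nu(x,y)+O(\delta^{r+1}).
\end{gather*}
Since $Q^j$ is definite on primitive classes, the Cauchy--Schwarz inequality
gives $L_\nu(x,y)=0$. This holds for all $y$, so $x\in K(\mu_\delta)$.

\emph{Step 3: the general case.} Let $x\in K^j(\mu_0)$ satisfy
$L_\nu(x,K^j(\mu_0))=0$. By Lemma \ref{lem:span} we may assume that
$x=\sum x_\gamma$, where $x_\gamma$ is an $S$-combination of the local classes of
the stratum $\gamma$. Different strata are orthogonal, so $x_\gamma$ is
$L_\nu$-orthogonal to all such combinations of degree $j$. We must show that
$x_\gamma\in K(\mu_\delta)$.

If $\gamma$ is an edge, $x_\gamma$ is a multiple of a single $\tau_e^n$. By
\eqref{eq:edge} either $x_\gamma(n)=0$ or $n(\nu)\le0$, and in both cases we are
done. If $\gamma$ is a vertex, $p$, form the same combination, $x^\circ$, in the
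box whose $\beta_i$'s are the labels at $p$. The right hand side of
\eqref{eq:vertex} is the same for both graphs. So by Lemma \ref{lem:span} and
Step 2, $x^\circ\in K(\mu_\delta)$. This says that the functional on $S^{m-j}$
defined by $x_\gamma$ through \eqref{eq:vertex} kills the multiples of the label
in the direction $\nu$, if there is one, and is zero otherwise. Hence
$x_\gamma\in K(\mu_\delta)$.
\end{proof}

\begin{lemma}\label{lem:open}
The set of non-degenerate points is open.
\end{lemma}

\begin{proof}
Let $\mu_0$ be non-degenerate and $\mu_i=\mu_0+\delta_i\nu_i$, with
$\delta_i\to0$ and $\nu_i\to\nu\ne0$. The edges cut a neighborhood of $\mu_0$
into rays and open sectors, and we may assume that the $\mu_i$ all lie in the
same one. By \eqref{eq:block}, the continuity of $L_\nu$ and Lemma
\ref{lem:local}, $Q^j_{\mu_i}$ is non-degenerate on $X\oplus Y$ for large $i$.
This finishes the proof unless the $\mu_i$ lie in a sector and $\nu$ points along
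its boundary. In that case apply \eqref{eq:split} at the simple point
$\mu_0+\delta\nu$, and choose $X$ and $Y$ inside $H'$. The splitting is
orthogonal throughout the sector, and $K^j(\mu_0+\delta\nu)$ is the direct sum of
$K^j(\mu_i)$ and the lines $\RR\theta_e$ on which $Q^j_{\mu_i}$ is non-zero. So
again $\mu_i$ is non-degenerate.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th:HR}]
The degenerate points form a compact subset, $Z$, of $\Delta$. Suppose $Z$ is not
empty. Almost every linear function attains its minimum on $Z$ at a single point.
Choose such a function, $s$, which vanishes on no label, and let $\mu_0$ be that
point. The half-plane $s<s(\mu_0)$ consists of non-degenerate points, and points
outside $\Delta$ are trivially Hodge. So by Lemma \ref{lem:simple} all simple
points of the half-plane are Hodge.

Choose vectors $b\neq 0$ and $\nu$ with $s(b)=0$ and $s(\nu)<0$. For small
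$\eta>0$ the points $\mu_0\pm\eta b$ are regular and non-degenerate. For small
$\delta>0$ the segment
\[
I_\delta=\{\mu_0+\delta\nu+tb\ ;\ |t|\le\eta\}
\]
consists of simple Hodge points. A class $v\in U^{m-j}(\mu_0)$ defines a
functional $\int(\cdot)v$ on $H^j$ which is independent of $\mu\in I_\delta$ and
kills $K^j(\mu)$. Let $B^j_\mu(v)$ be the value of the quadratic form
$(Q^j_\mu)^{-1}$ on this functional.

We claim that for $j<m/2$ the forms $B^j_\mu$ are bounded on the segments
$I_\delta$, uniformly in $\delta$. We use induction on $j$, with $B^{-1}=0$. Let
$\epsilon=(-1)^j$. On a regular part of $I_\delta$ we work in the algebra
$H/K(\mu)$ and write $\omega=\omega_\mu$, so that $d\omega/dt=b$. Splitting a
class, $y$, of degree $j$ into a primitive class and a multiple of $\omega$ gives
\begin{equation}\label{eq:prim}
\epsilon\,Q^j(y,y)\ge\epsilon\,B^{j-1}(\omega^{r+1}y).
\end{equation}
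Define $x$ and $y$, of degree $j$, by $\omega^rx=v$ and
$\omega^ry=\omega^{r-1}bx$, and let $B=B^j(v)=Q^j(x,x)$. By \eqref{eq:prim} and
induction,
\[
\epsilon B\ge\epsilon B^{j-1}(\omega v)\ge-C,
\]
with $C$ independent of $t$ and $\delta$. Next, $dx/dt=-ry$, and therefore
\[
B'=-r\int\omega^{r-1}bx^2,\qquad
B''=2r^2Q^j(y,y)-r(r-1)Q^{j+1}(bx,bx),
\]
the last term being absent if $r=1$. If $r\ge2$, the class $bx-\omega y$ is
primitive of degree $j+1$, so $\epsilon Q^{j+1}(bx,bx)\le\epsilon Q^j(y,y)$.
Since $\omega^{r+1}y=bv$, we get in all cases
\begin{equation}\label{eq:convex}
\epsilon B''\ge r(r+1)\,\epsilon\,Q^j(y,y)\ge
r(r+1)\,\epsilon\,B^{j-1}(bv)\ge-C'.
\end{equation}

Now consider a point where $I_\delta$ crosses some edges. As $v$ vanishes on
them, $B$ can be computed on the summand $H'$ of \eqref{eq:split}, modulo a fixed
radical. On $H'$ the form $Q^j(x,x)$ jumps by
$\sum\omega(n)^r\,x(n)^2/w(n)$, summed over the edges which are not short, with
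$n(b)>0$. If $r\ge2$, $B$ is therefore continuously differentiable. If $r=1$,
these edges have $a(n)=j+1$, so $w(n)$ has sign $-\epsilon$. Then $B$ is
continuous and $B'$ jumps by $-\sum n(b)\,x(n)^2/w(n)$, so $\epsilon B'$ jumps
upward. Hence $\epsilon B+C't^2$ is convex on all of $I_\delta$. It stays bounded
at the two endpoints as $\delta\to0$, so it is uniformly bounded above. This
proves the claim.

The functionals $\int(\cdot)v$ are exactly those which kill $K^j(\mu_0)$. So at
$\mu_0+\delta\nu$, $B^j$ is the inverse of the Schur complement of the $Y$-block
of $Q^j$. By \eqref{eq:block} and Lemma \ref{lem:local} this Schur complement
converges to $Q^j_{\mu_0}|_X$. Its inverse is bounded, so the limit is
invertible. Thus $\mu_0$ is non-degenerate, a contradiction.

Hence $Z$ is empty, and by Lemma \ref{lem:simple} all simple points are Hodge.
\end{proof}

\section{Log-concavity}

\begin{proof}[The proof of Theorem \ref{th:DH}]
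By Lemma \ref{lem:face} it is enough to show that the density, $\rho$, of a
moment graph is positive and log-concave on the interior of $\Delta$. If
$d=\dim W$, each $T_p$ takes only two values, so by Lemma \ref{lem:cont} $\rho$ is
a positive constant. This covers $\dim W\le1$.

\emph{The planar case.} Let $\dim W=2$ and $m\ge1$. An edge which is short in
degree $0$ lies on the boundary of $\Delta$, by Lemma \ref{lem:face}. So by Lemma
\ref{lem:simple}, $K^0(\mu)$ is the same at all simple interior points, and by
Lemma \ref{lem:cont} it is zero. Since these points are Hodge, $\rho>0$ there.
Restrict $\rho$ to a generic line with direction $b$. If $m\ge2$, $\rho$ is
continuously differentiable, and the Hodge condition in degree $1$ gives
\[
\Bigl(\int b\,\omega^{m-1}\Bigr)^2\ge\int\omega^m\cdot\int b^2\omega^{m-2}
\]
at regular points. If $m=1$, $\rho$ is piecewise linear, with concave corners
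because $a(n)=1$ on interior edges. In both cases $\rho^{1/m}$ is concave on the
line. By continuity it is concave on the interior of $\Delta$.

\emph{Higher rank.} We claim that if $\ell_1,\dots,\ell_i$ are affine functions
which are positive on $\Delta$, then the image of
$\ell_1\cdots\ell_i\,\rho\,dx$ under any linear map of $W$ onto $\RR^2$ is a
non-negative log-concave measure. We use induction on $i$, for all moment graphs
at once, and the fact that weak limits of log-concave measures are log-concave
\cite{Bo}. For $i=0$ the claim follows from the planar case for generic maps, and
then for all maps by passing to the limit.

For the inductive step let $\ell=\ell_i$, let $b\in W$ be small and generic, and
consider the affine map $x\mapsto x+\ell(x)b$, with linear part $A$. Form a graph,
$\Gamma_b$, from $\Gamma$ and its image under this map, by joining the two copies
of each vertex by an edge labeled $b$. Since $A$ is the identity modulo $b$, this
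is a moment graph. Its cohomology ring contains the classes $(h,Ah)$ and
$(0,b\,Ah)$ for $h\in H$, and its index polynomial is $1+u$ times that of
$\Gamma$. So it satisfies \eqref{eq:morse}. By \eqref{eq:laplace} its
Duistermaat--Heckman measure is the image of $\rho(x)\,dx\,dy$, restricted to
$0\le y\le\ell(x)$, under $(x,y)\mapsto x+yb$. As $b\to0$ this tends to
$\ell\rho\,dx$. Applying the inductive hypothesis to $\Gamma_b$ and
$\ell_1,\dots,\ell_{i-1}$ proves the claim.

Given a plane which meets the interior of $\Delta$, choose affine coordinates
$(y,y')$, with $y\in\RR^2$, in which it is $y'=0$. Apply the claim to
$\prod_l(M^2-y_l'^2)^N$, for a fixed large $M$, and to the projection onto $y$.
After normalization, as $N\to\infty$, the measures converge to $\rho(y,0)\,dy$,
by Lemma \ref{lem:cont}. Hence $\rho$ is non-negative and log-concave on the
interior of $\Delta$. It is positive near the vertices of $\Delta$, and therefore
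on the whole interior.
\end{proof}

\section{Multiplicities}

We return to a GKM action. Let $F$ be the face on which $\xi_0$ is least. By (c),
the labels of $\Gamma_F$ at each of its vertices generate the same lattice,
$\Lambda_F$. Modulo $\Lambda_F$, the weight $\phi_p$, the weights of $g_p$ and the
remaining labels do not change along an edge of $\Gamma_F$. The remaining labels
are positive on $\xi_0$. Hence $N_F(k,\mu)$ is finite and independent of $p$.
Moreover, if $\mu/k$ tends to a point of $F$, then applying $\xi_0$ to
\eqref{eq:N} shows that
\begin{equation}\label{eq:small}
\beta+\sum n_e\alpha_e=o(k),
\end{equation}
uniformly over all solutions of \eqref{eq:N}.

\begin{proof}[The proof of Theorem \ref{th:asym}]
Let $\xi=\xi_0+\epsilon\eta$, with $\eta$ generic and $\epsilon>0$ small. Expand
each factor of \eqref{eq:AB} for $f^kg$ in a geometric series in the polarized
label, using $(1-z^\alpha)^{-1}=-z^{-\alpha}(1-z^{-\alpha})^{-1}$ when
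$\alpha(\xi)<0$. All polarized labels are non-negative on $\xi_0$. So the weights
contributed by a vertex, $q$, satisfy $\xi_0\ge k\,\xi_0(\phi_q)-O(1)$, and for
large $k$ only the vertices of $\Gamma_F$ contribute to $\mu$. At these vertices
the labels outside $\Gamma_F$ are not reversed. The multiplicity of $\mu$ is
therefore
\begin{equation}\label{eq:mult}
\sum_{p\in\Gamma_F}(-1)^{\sigma_p}\sum
P_p\Bigl(\mu-k\phi_p-\beta-\sum n_e\alpha_e-\delta_p\Bigr).
\end{equation}
Here $P_p$ is the partition function of the polarized labels of $\Gamma_F$ at $p$,
$\delta_p\in\Lambda_F$ is a fixed shift, and the inner sum is over the
$N_F(k,\mu)$ solutions of \eqref{eq:N}.

For $y\in\Lambda_F$, $P_p(y)$ counts the lattice points in a polytope of diameter
$O(|y|)$ in an affine space of dimension $c_F$. The volume of this polytope is
$T_p(y)$, formed for $\Gamma_F$. Hence
\[
P_p(y)=T_p(y)+O\bigl((1+|y|)^{c_F-1}\bigr),
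\]
with no error term if $c_F=0$. The function $T_p$ is homogeneous of degree $c_F$,
and it is continuous at $x-\phi_p$ by Lemma \ref{lem:cont}. So by
\eqref{eq:small} every term of the inner sum in \eqref{eq:mult} equals
$k^{c_F}(T_p(x-\phi_p)+o(1))$, uniformly. Summing over $p$ and using
\eqref{eq:rho} gives the theorem.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th:main}]
The weights of $Q(f^kg)$ lie within a bounded distance of $k\Delta$, by the
expansions just used, and so do the points of $E_k$, by Lemma \ref{lem:face}.
Hence if the theorem were false, there would be a sequence of counterexamples,
$(k,\mu)$, with $k\to\infty$ and $\mu/k\to x\in\Delta$. Let $F$ be the face
containing $x$ in its relative interior. By Theorems \ref{th:asym} and
\ref{th:DH}, for large $k$ the multiplicity of $\mu$ is zero if $N_F(k,\mu)=0$
and positive otherwise. So it suffices to show that, for large $k$,
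$N_F(k,\mu)>0$ if and only if $\mu\in E_k$.

If $\mu\in E_k$, then \eqref{eq:N} has a solution at any extremal vertex of
$\Gamma_F$. Conversely, suppose $N_F(k,\mu)>0$. Let $q$ be any extremal vertex and
$F'$ the smallest face containing $x$ and $\phi_q$. Since $F\subset F'$, a
solution of \eqref{eq:N} for $F$ gives one for $F'$, so $N_{F'}(k,\mu)>0$.
Computing this number at $q$, we can write
\[
\mu=k\phi_q+\beta+\sum n_e\alpha_e+\lambda,\qquad
\beta\in\supp g_q,\quad\lambda\in\Lambda_{F'}.
\]
By \eqref{eq:small}, $\lambda/k\to x-\phi_q$. By the choice of $F'$, this limit
is in the relative interior of the cone generated by the labels of $\Gamma_{F'}$
at $q$. These labels generate $\Lambda_{F'}$, so for large $k$, $\lambda$ is a
non-negative integer combination of them. Thus
$\mu\in k\phi_q+\supp g_q+\Sigma_q$.
\end{proof}

\section{Negative multiplicities}

Theorem \ref{th:main} fails without Thom classes. Let $u=(1,0)$, $v=(0,1)$ and
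$w=(-1,-1)$, and consider the hexagon which starts at the origin and has
successive sides $3u,v,3w,u,3v,w$, labeled $u,v,w,u,v,w$. It satisfies (a)--(c).
Its density is its winding number, which is $-1$ near $(4/3,-1/3)$. So $Q(f^k)$
has negative multiplicities for all large $k$.

\begin{proof}[The proof of Theorem \ref{th:ex}]
Let $x_1,\dots,x_N$ be a basis of $\ZZ_G^*$ and let $s\ge1$. Let $\Gamma_{N,s}$ be
the $(2N-3)$-valent graph whose vertices are the ordered pairs $(i,j)$, $i\ne j$.
The edges from $(i,j)$ go to $(j,i)$, $(i,l)$ and $(l,j)$, for $l\ne i,j$, and
their labels are
\[
s(x_j-x_i),\qquad x_l-x_j,\qquad x_l-x_i.
\]
For $s=1$ this is the graph of the manifold of flags consisting of a line and a
plane in $\mathbb C^N$. Conditions (a)--(c) hold for all $s$. Rescaling labels
changes neither $H$ nor the indices, so $\Gamma_{N,s}$ has Thom classes.

Let $f_{a,c}$ be the class with $\phi_{(i,j)}=as\,x_i+c(x_i+x_j)$. It is
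symplectic if $a,c\ge1$, and up to a constant character $\kappa=f_{-2,\,s-N}$.
Let $a\ge1$, $c\ge0$ and $y_i=z^{x_i}$. Adding the terms $(i,j)$ and $(j,i)$ of
\eqref{eq:AB} gives the symmetric polynomial
$\sum_{t=0}^ay_i^{c+s(a-t)}y_j^{c+st}$, over the denominator belonging to the
Grassmannian of planes. By the Weyl character formula and the Jacobi--Trudi
identity,
\[
\chi(f_{a,c})=\sum_{t=0}^a
\bigl(h_{c+s(a-t)}\,h_{c+st}-h_{c+s(a-t)+1}\,h_{c+st-1}\bigr),
\]
the $h$'s being the complete symmetric polynomials in $y_1,\dots,y_N$. So a
weight $\mu\in\NN^N$ of total degree $as+2c$ has as its multiplicity the sum of
the coefficients of $q^c,q^{c+s},\dots,q^{c+as}$ in
\[
(1-q)\prod_i(1+q+\dots+q^{\mu_i}).
\]
Suppose $s\ge2c+3$ and take $\mu=(c+1,c+1,as-2,0,\dots,0)$. This polynomial is
then $(1+\dots+q^{c+1})^2(1-q^{as-1})$. Only $q^c$ and $q^{c+as}$ contribute, and
the multiplicity is
\[
(c+1)-(c+2)=-1.
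\]
For (1) take $N=3$, $s=2k+3$ and $f=f_{1,1}$. For (2) take $N=4$, $s=3$ and
$f=f_{3,1}$, so that $f\kappa=f_{1,0}$. For (3) take $N=k+3$, $s=3$ and
$f=f_{1,1}$, so that $f^k\kappa=f_{k-2,0}$.
\end{proof}

\section{GKM manifolds}

Let $M$ be a pre-quantizable Hamiltonian GKM manifold. Its graph has Thom classes,
and if $f$ is the class of the pre-quantum line bundle, then $Q(f^k)$ is the
$\mathrm{spin}^{\mathbb C}$-quantization of $M$ at level $k$ \cite[\S7]{GZ}. In
this case the first assertion of Theorem \ref{th:main} is known. It follows from
Serre's theorem when $M$ is K\"ahler, and in general from the vanishing theorems
for Dirac operators of Borthwick--Uribe \cite{BU}, Braverman \cite{Br} and
Ma--Marinescu \cite{MM}. Those proofs exhibit $Q(f^k)$ as the kernel of an
operator, and have no counterpart for a graph. We have not found the description
\eqref{eq:E} of the weights in the literature, even for manifolds. The case
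$F=\Delta$ of Theorem \ref{th:asym} is the graph version of Heckman's asymptotic
formula \cite{He}, and the expansion \eqref{eq:mult} is the one used in
\cite{GLS} and \cite{GZ}.

The hypothesis \eqref{eq:morse} comes from \cite{GZ1} and \cite{GZ2}, where it is
reduced to the same condition on two-dimensional slices; see also \cite{McD}.
Log-concavity of the Duistermaat--Heckman measure is due to Graham \cite{Gr} and
Okounkov \cite{Ok} in the K\"ahler and projective settings, and Karshon \cite{Ka}
showed that it fails for general Hamiltonian actions. Cho and Kim \cite{CK}
proved the hard Lefschetz theorem for six-dimensional GKM manifolds.

Several ideas in Section \ref{sec:HR} are borrowed. The argument by restriction
to facets in Step 1 of Lemma \ref{lem:local} is that of McMullen and Timorin. The
lemma itself is a toric case of the non-degeneracy of the intersection forms of
de Cataldo and Migliorini \cite{dCM}. The sweeping of the plane by segments
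imitates Hartogs' continuity principle, with \eqref{eq:convex} replacing the
subharmonicity of Hodge norms.

For prime $s$, $\Gamma_{N,s}$ is the graph of a homogeneous variety in
characteristic $s$ on which Totaro \cite{To} disproved Kodaira vanishing. The
example in part (2) of Theorem \ref{th:ex} is his five-fold in characteristic
three, and we have only computed characters. The phenomenon in part (1) is of the
kind found by Hering, Musta\c t\u a and Payne \cite{HMP} for toric vector
bundles.

\begin{remarks*}
\begin{enumerate}
\item Our proof of Theorem \ref{th:main} uses compactness and gives no explicit
bound on $k$. By Theorem \ref{th:ex} there is none in terms of $d$ alone.
\item We do not know whether $Q(f\kappa)$ is genuine for every Hamiltonian GKM
manifold. By Theorem \ref{th:ex}, a proof would have to use more about $M$ than
the existence of Thom classes on its graph.
\item The proof of Theorem \ref{th:HR} needs two independent directions in
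$\fg$. It does not settle the corresponding question for circle actions with
isolated fixed points.
\end{enumerate}
\end{remarks*}

\begin{thebibliography}{HMP}

\bibitem[Bo]{Bo} C. Borell, Convex measures on locally convex spaces,
\emph{Ark. Mat.} \textbf{12} (1974).

\bibitem[BU]{BU} D. Borthwick and A. Uribe, Almost complex structures and
geometric quantization, \emph{Math. Res. Lett.} \textbf{3} (1996).

\bibitem[Br]{Br} M. Braverman, Vanishing theorems for the kernel of a Dirac
operator, arXiv:math/9805127.

\bibitem[CK]{CK} Y. Cho and M. K. Kim, Hard Lefschetz property for Hamiltonian
torus actions on 6-dimensional GKM manifolds, arXiv:1310.8405.

\bibitem[dCM]{dCM} M. A. de Cataldo and L. Migliorini, The Hodge theory of
algebraic maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{38} (2005).

\bibitem[Gr]{Gr} W. Graham, Logarithmic convexity of push-forward measures,
\emph{Invent. Math.} \textbf{123} (1996).

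\bibitem[GLS]{GLS} V. Guillemin, E. Lerman and S. Sternberg, On the Kostant
multiplicity formula, \emph{J. Geom. Phys.} \textbf{5} (1988).

\bibitem[GZ]{GZ} V. Guillemin and C. Zara, $G$-actions on graphs,
\emph{Internat. Math. Res. Notices} (2001).

\bibitem[GZ1]{GZ1} V. Guillemin and C. Zara, 1-skeleta, Betti numbers, and
equivariant cohomology, \emph{Duke Math. J.} \textbf{107} (2001).

\bibitem[GZ2]{GZ2} V. Guillemin and C. Zara, Morse theory on graphs,
arXiv:math/0007161.

\bibitem[He]{He} G. Heckman, Projections of orbits and asymptotic behavior of
multiplicities for compact connected Lie groups, \emph{Invent. Math.}
\textbf{67} (1982).

\bibitem[HMP]{HMP} M. Hering, M. Musta\c t\u a and S. Payne, Positivity
properties of toric vector bundles, \emph{Ann. Inst. Fourier} \textbf{60} (2010).

\bibitem[Ka]{Ka} Y. Karshon, Example of a non-log-concave Duistermaat--Heckman
measure, \emph{Math. Res. Lett.} \textbf{3} (1996).

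\bibitem[MM]{MM} X. Ma and G. Marinescu, The spin$^c$ Dirac operator on high
tensor powers of a line bundle, \emph{Math. Z.} \textbf{240} (2002).

\bibitem[McD]{McD} C. McDaniel, Morse theory on 1-skeleta, arXiv:1406.1250.

\bibitem[McM]{McM} P. McMullen, On simple polytopes, \emph{Invent. Math.}
\textbf{113} (1993).

\bibitem[Ok]{Ok} A. Okounkov, Brunn--Minkowski inequality for multiplicities,
\emph{Invent. Math.} \textbf{125} (1996).

\bibitem[Ti]{Ti} V. Timorin, An analogue of the Hodge--Riemann relations for
simple convex polytopes, \emph{Russian Math. Surveys} \textbf{54} (1999).

\bibitem[To]{To} B. Totaro, The failure of Kodaira vanishing for Fano varieties,
and terminal singularities that are not Cohen--Macaulay, arXiv:1710.04364.

\end{thebibliography}

\end{document}
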